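\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pri}{\mathcal{P}}
\DeclareMathOperator{\mean}{\mathbf{E}}
\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}
\begin{document}

\title{Optimal Depth of Quantum Fingerprinting with Application to Quantum Finite Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Optimal Depth of Quantum Fingerprinting}
\institute{}
\maketitle

\begin{abstract}
Quantum fingerprinting lets a quantum finite automaton recognize the language $MOD_p$ of words whose length is divisible by a prime $p$, using $O(\log\log p)$ qubits. The known circuits for one step of such an automaton have depth $\log^{1-o(1)}p$. Constant depth has been obtained with $O(\log p)$ qubits, which is as much memory as a classical automaton uses.

We show that $(2+\delta)\log\log p$ qubits suffice for constant depth, for every fixed $\delta>0$, and that the constant $2$ is optimal. Below this threshold we determine the trade-off up to constant factors. For $D$ states, where $C_0\log p\le D\le\log^{2-\delta}p$, the least number of gates per symbol is $\Theta(\min\{\log p/\log\log p,\ \log^2p/D\})$. The least depth is smaller by a factor $\Theta(\log\log p)$. The lower bound holds for arbitrary two-qubit gates and two-sided error. This answers two questions of Ziiatdinov, Khadieva and Khadiev.
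\keywords{quantum finite automata, quantum fingerprinting, shallow quantum circuit, circuit lower bound, quantum hash}
\end{abstract}

\section{Introduction}

We work with quantum finite automata (QFAs) in the model of Moore and Crutchfield~\cite{MC}, over the alphabet $\{a\}$. Such an automaton has $m$ qubits, that is, $D=2^m$ basis states. It prepares a state $\ket{\psi_0}$ on the left end-marker and applies a fixed unitary $U_a$ for each input symbol. On the right end-marker it applies one more unitary and measures. So it accepts $a^x$ with probability $\|PU_a^x\ket{\psi_0}\|^2$ for some orthogonal projector $P$. It recognizes a language with error $\varepsilon<1/2$ if every answer is correct with probability at least $1-\varepsilon$. The error is one-sided if members are always accepted.

Let $p$ be a prime and $MOD_p=\{a^x\mid p\text{ divides }x\}$. A deterministic automaton for $MOD_p$ has at least $p$ states, but a QFA needs only $O(\log p)$ states~\cite{AF,AN}. This QFA stores a fingerprint of $x$. In phase form, the fingerprint is
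\begin{equation}\label{eq:fp}
 \frac1{\sqrt d}\sum_{j=1}^d e^{2\pi i k_jx/p}\ket{j},
\end{equation}
where the coefficients $k_1,\dots,k_d$ make the states for different residues $x$ nearly orthogonal. Related states are used in communication protocols~\cite{BCWW} and in quantum hashing; see the survey~\cite{AKVZ}.

The operator $U_a$ is applied once per symbol, and the shortest nonempty member of $MOD_p$ has $p$ symbols. The depth of $U_a$ therefore governs the running time. Ziiatdinov, Khadieva and Khadiev~\cite{ZKK}, extending~\cite{ZKY}, proposed to lower it by taking the coefficients from a generalized arithmetic progression (GAP). They asked whether the depth can be made smaller than $O(\log p)$, and what the lower bound is. Vasiliev~\cite{Vas} and Zinnatullin and Vasiliev~\cite{ZV} reached depth $2$ and depth $1$ with product states on $O(\log p)$ qubits. These circuits no longer have the exponential saving in memory. Other recent work reduces the number of CNOT gates by constant factors or adapts the circuits to a given connectivity graph~\cite{ZK,KKSKZ}.

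We answer both questions. Circuits consist of arbitrary one- and two-qubit unitary gates on any pairs of qubits, and $m$ includes all work qubits. The size of a circuit is its number of gates.

\begin{theorem}\label{thm:main}
Fix $0<\varepsilon<1/2$ and $0<\delta<1$. There is a constant $C_0=C_0(\varepsilon)$ such that the following holds for all sufficiently large primes $p$. Consider the QFAs with $D=2^m$ states that recognize $MOD_p$ with error $\varepsilon$.
\begin{enumerate}
\item[(a)] If $D\ge\log^{2+\delta}p$, then one of them has a circuit for $U_a$ of depth $O(\delta^{-3})$.
\item[(b)] If $C_0\log p\le D\le\log^{2-\delta}p$, then the least size of a circuit for $U_a$ is $\Theta(G)$ and the least depth is $\Theta(G/\log\log p)$, where
\[
 G=\min\Big\{\frac{\log p}{\log\log p},\ \frac{\log^2p}{D}\Big\}.
\]
The constants here depend only on $\varepsilon$ and $\delta$.
\end{enumerate}
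All upper bounds are attained with one-sided error.
\end{theorem}

The list below compares the methods for a fixed error. As in~\cite{ZKK}, width means the number of states.
\begin{itemize}
\item The probabilistic method~\cite{AN}:
 \begin{itemize}
 \item width $O(\log p)$ and depth $O(\log p)$;
 \item depth $O(\log p/\log\log p)$ if the general synthesis of~\cite{Sun} is applied.
 \end{itemize}
\item The AIKPS method~\cite{AIKPS,RSW,AN,ZKK}, for a constant $\gamma>0$:
 \begin{itemize}
 \item width $O(\log^{2+3\gamma}p)$ and depth $O(\log^{1+\gamma}p\,\log\log p)$.
 \end{itemize}
\item The GAP method, as stated in~\cite{ZKK}:\footnote{The main theorem of~\cite{ZKK} assumes that $3^m$ elements of $\Z_p$ are distinct, while $2^m\ge p/\varepsilon^2$. This cannot happen for $\varepsilon<1$. We compare with the stated bound and do not use that theorem.}
 \begin{itemize}
 \item width $O(p)$ and depth $\log p+O(1)$.
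 \end{itemize}
\item Product states~\cite{Vas,ZV}:
 \begin{itemize}
 \item width $p^{O(1)}$ and depth $1$ or $2$.
 \end{itemize}
\item This paper:
 \begin{itemize}
 \item width $O(\log p)$ and optimal depth $\Theta(\log p/(\log\log p)^2)$;
 \item width $\log^\alpha p$ and optimal depth $\Theta(\log^{2-\alpha}p/\log\log p)$, for $1<\alpha<2$;
 \item width $\log^{2+\delta}p$ and depth $O(1)$.
 \end{itemize}
\end{itemize}

The main idea is that a counter modulo $r$ divides a coefficient by $r$. If the circuit applies the phase $e^{2\pi ik/p}$ each time the counter overflows, then it has an eigenvector with coefficient $kr^{-1}\bmod p$. A single counter circuit serves all values of $r$ in superposition. The price is a more complicated initial state, whose preparation costs $\log^{O(1)}p$ gates once per word.

Coefficients of the form $sr^{-1}$ are due to Ajtai et al.~\cite{AIKPS}. Eigenvectors of cyclic shifts are familiar from phase estimation~\cite{Kit}, and our clock register is Feynman's~\cite{Fey}. Sign conditions were applied to circuits with arbitrary gates in~\cite{RV,BP} in order to count Boolean functions. Our lower bound combines them with Galois conjugation, and it uses sparse relations among roots of unity in the spirit of Mann~\cite{Mann}.

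Section~\ref{sec:prelim} fixes the notation and states the known results that we use. Section~\ref{sec:shallow} constructs the circuits. Section~\ref{sec:lower} proves the lower bound and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the binary logarithm, $e(\theta)=e^{2\pi i\theta}$ and $\omega=e(1/p)$. Inverses of coefficients are taken in $\Z_p$. For a family $K=(k_1,\dots,k_d)$ of elements of $\Z_p$, let
\[
 \varepsilon(K)=\max_{x\in\Z_p\setminus\{0\}}\Big|\frac1d\sum_{j=1}^d\omega^{k_jx}\Big|^2 .
\]
Multiplying $K$ by a nonzero element of $\Z_p$ does not change $\varepsilon(K)$.

\begin{definition}
A unitary $U$ \emph{implements} $K$ if there are orthonormal vectors $v_1,\dots,v_d$ with $Uv_j=\omega^{k_j}v_j$.
\end{definition}

Suppose that $U_a$ implements $K$. Take $\ket{\psi_0}=d^{-1/2}\sum_jv_j$, and let $P$ project onto $\ket{\psi_0}$. Then $U_a^x\ket{\psi_0}$ is the fingerprint~\eqref{eq:fp} written in the basis $(v_j)$. So the automaton recognizes $MOD_p$ with one-sided error $\varepsilon(K)$.

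\begin{definition}[\cite{TV}]
Elements $u_1,\dots,u_d$ of an abelian group are \emph{dissociated} if $\sum_j\epsilon_ju_j=0$ with all $\epsilon_j\in\{-1,0,1\}$ implies that all $\epsilon_j=0$.
\end{definition}

\begin{fact}[Coin weighing~\cite{ER,Lin}]\label{f:coin}
For every $Z\ge2$ there are vectors $B_1,\dots,B_Z\in\{0,1\}^n$, with $n=O(Z/\log Z)$, that are dissociated in $\Z^n$.
\end{fact}

\begin{fact}[Circuit synthesis]\label{f:synth}
The following circuits exist without work qubits.
\begin{enumerate}
\item[(a)] A one-qubit gate with $n$ controls has a circuit of size $O(n^2)$~\cite{Bar}.
\item[(b)] A diagonal unitary on $n$ qubits has a circuit of size $O(2^n)$ and depth $O(2^n/n)$. The same bounds hold for preparing any $n$-qubit state~\cite{Sun}.
\end{enumerate}
\end{fact}

By (b), the two end-markers always cost $O(D)$ gates. From now on we consider only $U_a$.

\begin{fact}[Barrington~\cite{Barr}]\label{f:barr}
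A Boolean function with a fan-in-two circuit of depth $d$ is computed by a sequence of at most $4^d$ permutations of five points, each chosen by one input bit. Their product is the identity if the value is $0$, and a fixed $5$-cycle otherwise.
\end{fact}

Consequently, the value of such a function can be added modulo $2$ to a target qubit by $O(4^d)$ gates and three work qubits. We run the sequence on the work qubits, flip the target if they have changed, and run the sequence backwards.

\begin{fact}[Primes]\label{f:primes}
For large $R$ there are $\Theta(R/\log R)$ primes in $(R/2,R)$. For all $R\ge1$, the product of the primes up to $R$ is at most $4^R$, and $\mathrm{lcm}(1,\dots,R)=2^{O(R)}$.

Fix $0<\gamma<1/2$, and call an integer \emph{rough} if it has no prime factor below $R^\gamma$. For $1\le d\le R$, the number of $n\in[1,R]$ such that $n$ and $n+d$ are both rough is $O_\gamma\big(\frac d{\varphi(d)}\frac R{\log^2R}\big)$~\cite[Theorem~2.2]{HR}. Also, $\sum_{d\le H}d/\varphi(d)=O(H)$.
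\end{fact}

Given finitely many real polynomials on $\mathbb R^v$, a \emph{cell} is a connected component of a set on which each of them has a prescribed sign in $\{-,0,+\}$.

\begin{fact}[\cite{BPR}]\label{f:cells}
Any $s$ polynomials of degree at most $d$ on $\mathbb R^v$ have at most $(O(sd))^v$ cells. Every cell is path-connected.
\end{fact}

\section{Shallow Fingerprinting}\label{sec:shallow}

Throughout this section $N=\lceil(4/\varepsilon)\ln(8p)\rceil$. Our first lemma gives a family of coefficients that is as good as a random one but has few free parameters.

\begin{lemma}\label{lem:coef}
Let $2\le Z<p$, and let $B_1,\dots,B_Z\in\{0,1\}^n$ be as in Fact~\ref{f:coin}. Let $\Pri$ be either $\{1\}$ or a set of primes in $(R/2,R)$, where $2Z\le R\le(\log p)/4$. If $IZ|\Pri|\ge N$, then there are $t_1,\dots,t_I\in\Z_p^n$ such that the family
\[
 K=\big(r^{-1}\langle t_i,B_z\rangle\ :\ r\in\Pri,\ 1\le i\le I,\ 1\le z\le Z\big)
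\]
has $\varepsilon(K)\le\varepsilon$.
\end{lemma}

\begin{proof}
We first show that the vectors $r^{-1}B_z$ are dissociated in $\Z_p^n$. Suppose that $\sum_rr^{-1}S_r\equiv0\pmod p$, where $S_r=\sum_z\epsilon_{r,z}B_z\in\Z^n$ and $\epsilon_{r,z}\in\{-1,0,1\}$. The entries of $S_r$ are at most $Z$ in absolute value. If $\Pri=\{1\}$, then $S_1=0$ because $Z<p$.

Otherwise let $\Pi=\prod_{r\in\Pri}r$. The integer vector $\sum_r(\Pi/r)S_r$ is divisible by $p$. Its entries are at most $R^24^R<p$ in absolute value, so it is zero. Reducing it modulo $r$ shows that $r$ divides $S_r$. Hence $S_r=0$, because $r>Z$. In both cases all $\epsilon_{r,z}$ vanish by Fact~\ref{f:coin}.

Now put $t=(t_1,\dots,t_I)$. The coefficients are $\langle t,u_j\rangle$ for $d=IZ|\Pri|$ dissociated vectors $u_j\in\Z_p^{In}$. We choose $t$ uniformly at random and use the Riesz product argument behind Rudin's inequality~\cite{TV}. Fix $x\ne0$ and $\beta\in\{0,\frac14,\frac12,\frac34\}$, and let $X_j=\operatorname{Re}\,e(x\langle t,u_j\rangle/p+\beta)$. By dissociativity, every nonempty product of distinct $X_j$ has mean zero. Since $e^{sX_j}\le\cosh s+X_j\sinh s$, we obtain
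\[
 \mean e^{s\sum_jX_j}\le\cosh^ds\le e^{ds^2/2}.
\]
For $s=\sqrt{\varepsilon/2}$, the event $\sum_jX_j\ge sd$ thus has probability at most $e^{-d\varepsilon/4}\le1/(8p)$. With probability more than $1/2$, none of these $4(p-1)$ events occurs. Then $\varepsilon(K)\le2s^2=\varepsilon$. \qed
\end{proof}

\subsection{The Smallest Width}

\begin{lemma}\label{lem:diag}
Let $2\le Z\le I$ be powers of two. The operator
\[
 V\ket{i,z}=\omega^{\langle t_i,B_z\rangle}\ket{i,z}
\]
has a circuit with one work qubit, of size $O(IZ/\log Z)$ and depth $O(IZ/(\log Z\log I))$. The same holds for $V$ controlled by one more qubit.
\end{lemma}

\begin{proof}
For each coordinate $s=1,\dots,n$ we do three things. We add the bit $(B_z)_s$ to the work qubit $w$, we apply the phase $\omega^{(t_i)_sw}$, and we clear $w$. The first and third operations are diagonal unitaries on $(z,w)$ conjugated by a Hadamard gate on $w$. The second is a diagonal unitary on $(i,w)$ and the control qubit, if there is one. By Fact~\ref{f:synth}(b), each coordinate costs size $O(I)$ and depth $O(I/\log I)$. There are $n=O(Z/\log Z)$ coordinates. \qed
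\end{proof}

\begin{theorem}\label{thm:narrow}
For fixed $\varepsilon$ and large $p$, there is a QFA for $MOD_p$ with one-sided error $\varepsilon$ and at most $8N=O(\log p)$ states whose operator $U_a$ has size $O(\log p/\log\log p)$ and depth $O(\log p/(\log\log p)^2)$.
\end{theorem}

\begin{proof}
Let $I=Z$ be the least power of two with $Z^2\ge N$, and let $\Pri=\{1\}$. Apply Lemmas~\ref{lem:coef} and~\ref{lem:diag} with $U_a=V$. The number of states is $2Z^2\le8N$. \qed
\end{proof}

\subsection{Constant Depth}

\begin{lemma}\label{lem:cycle}
Let $\phi_0,\dots,\phi_{T-1}$ be orthonormal, where $p\nmid T$. Suppose that $U\phi_j=\phi_{j+1}$ for $j<T-1$ and $U\phi_{T-1}=\omega^k\phi_0$. Then their span contains an eigenvector of $U$ with eigenvalue $\lambda=\omega^{kT^{-1}}$.
\end{lemma}

\begin{proof}
Since $\lambda^T=\omega^k$, the vector $\sum_j\lambda^{-j}\phi_j$ is such an eigenvector. \qed
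\end{proof}

We produce such cycles with a counter. Take $\ell$-qubit registers $r$ and $c$, a flag qubit $f$, and a register $y$ with a diagonal operator $V\ket y=\omega^{k(y)}\ket y$. One \emph{round} consists of four steps.
\begin{enumerate}
\item[(S1)] Replace $c$ by $c+1\bmod2^\ell$.
\item[(S2)] Flip $f$ if $c=r$.
\item[(S3)] If $f=1$, replace $c$ by the bitwise sum $c\oplus r$ and apply $V$.
\item[(S4)] Flip $f$ if $c=0$.
\end{enumerate}
If $f=0$ and $0\le c<r<2^\ell$, then the round returns $f$ to $0$ and acts as
\begin{equation}\label{eq:round}
 \ket{r,c,y}\mapsto
 \begin{cases}\ket{r,c+1,y}&\text{if }c<r-1,\\ \omega^{k(y)}\ket{r,0,y}&\text{if }c=r-1.\end{cases}
\end{equation}
By Lemma~\ref{lem:cycle}, a round implements the coefficients $r^{-1}k(y)$ with $p\nmid r$. We can also spread a round over $\tau$ input symbols. This only multiplies every coefficient by $\tau^{-1}$, and it makes the depth constant.

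\begin{lemma}\label{lem:clock}
Let $\ell,n,b\ge1$, let $t\in\Z_p^n$, and put $q=\lceil\max(\ell,n)/b\rceil$. There are an integer $\tau$ with $p\nmid\tau$ and a circuit of depth $O(b^3)$ on $2\ell+n+O(q)$ qubits that implements
\[
 \big(\tau^{-1}r^{-1}\langle t,y\rangle\ :\ 1\le r<2^\ell,\ p\nmid r,\ y\in\{0,1\}^n\big).
\]
\end{lemma}

\begin{proof}
Let $k(y)=\langle t,y\rangle$, so that $V$ is a product of one-qubit phase gates. Split the registers into $q$ blocks, starting from the least significant bits. Block $j$ holds the next $b$ bits, as far as they exist, of each of $r$, $c$ and $y$. It also holds a work qubit $w_j$, initially $0$. The flag belongs to block $1$.

Given conditions $T_j$ on the blocks, let $E_j$ flip $w_j$ if $w_{j-1}=1$ and $T_j$ holds. Here $w_0$ is the constant $1$. The sequence $E_1,\dots,E_q$ sets $w_j=T_1\wedge\dots\wedge T_j$ for all $j$, and the reverse sequence clears these qubits. We perform the round as follows.
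\begin{itemize}
\item For (S1), let $T_j$ say that all bits of $c$ in block $j$ are $1$. Run $E_1,\dots,E_q$. Then, for $j=q,\dots,1$, run $E_j$ and increment the part of $c$ in block $j$ if $w_{j-1}=1$.
\item For (S2) and (S4), let $T_j$ say that $c$ agrees in block $j$ with $r$ or with $0$, respectively. Run $E_1,\dots,E_q$, add $w_q$ to $f$, and run $E_q,\dots,E_1$.
\item For (S3), let $T_1$ say that $f=1$, and let the other $T_j$ be true. Run $E_1,\dots,E_q$. In each block $j$, perform its part of (S3) controlled by $w_j$. Then run $E_q,\dots,E_1$.
\end{itemize}
This writes the round as a sequence of $\tau=O(q)$ stages. Each stage involves at most two blocks, and each block is involved in $O(1)$ stages. A stage consists of $O(b)$ NOT or phase gates with $O(b)$ controls each. If $p\mid\tau$, we append an empty stage.

Add $\tau$ clock qubits, and control stage $s$ by clock qubit $s$. By Fact~\ref{f:synth}(a), a controlled stage has size $O(b^3)$. Colour the stages with $O(1)$ colours so that stages of the same colour involve disjoint blocks. The circuit runs the colours one after another, with all stages of one colour in parallel. It then shifts the clock qubits cyclically. A cyclic shift is a product of two reflections, so it takes two layers of SWAP gates. The total depth is $O(b^3)$.

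If clock qubit $s$ is $1$ and the others are $0$, then only stage $s$ acts, and the clock advances by one position. Start from $\ket{r,0,y}$ with the clock at the first stage and with the flag and work qubits equal to $0$. By~\eqref{eq:round}, the circuit returns to this state after $r\tau$ applications, with the phase $\omega^{\langle t,y\rangle}$. The $r\tau$ states visited are multiples of distinct basis states. Indeed, two of them either have different clock positions or are the images of different states $\ket{r,c,y}$ under the same initial part of the round. The registers $r$ and $y$ never change, so the cycles for different pairs $(r,y)$ are disjoint. Lemma~\ref{lem:cycle} finishes the proof. \qed
\end{proof}

\begin{theorem}\label{thm:const}
The language $MOD_p$ is recognized with one-sided error $\varepsilon$ by each of the following automata.
\begin{enumerate}
\item[(a)] For fixed $\varepsilon,\delta$ and large $p$, a QFA on at most $(2+\delta)\log\log p$ qubits whose operator $U_a$ has depth $O(\delta^{-3})$.
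\item[(b)] For all $p$ and $0<\varepsilon<1/2$, an explicit QFA on $O(\log\log p+\log(1/\varepsilon))$ qubits whose operator $U_a$ has depth bounded by an absolute constant.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $R=2^\ell$ be the largest power of two not exceeding $(\log p)/4$, and let $\Pri$ consist of all primes in $(R/2,R)$. Take $I=1$ and $Z=\lceil N/|\Pri|\rceil=\Theta(\ell)$. Then $2Z\le R$ for large $p$, and $n=O(Z/\log Z)=o(\ell)$. Lemma~\ref{lem:coef} gives a vector $t_1$ and a family $K$ with $\varepsilon(K)\le\varepsilon$. The vectors $B_z$ are distinct, so the circuit of Lemma~\ref{lem:clock} with $t=t_1$ implements $\tau^{-1}K$. It has $(2+O(1/b)+o(1))\ell$ qubits, and $\ell\le\log\log p$. We take $b$ to be a sufficiently large constant times $1/\delta$.

(b) We use a version of the AIKPS set~\cite{AIKPS,RSW} and include its short analysis. Let $R=2^\ell$ be the least power of two above $C\log p/\sqrt\varepsilon$, for a large absolute constant $C$. Let $2^n$ be the least power of two above $2R/\sqrt\varepsilon$. Let $\Pri$ consist of the primes in $(R/2,R)$ other than $p$, and let $K=(sr^{-1}: r\in\Pri,\ 0\le s<2^n)$. Lemma~\ref{lem:clock} with $b=1$ and $t=(1,2,\dots,2^{n-1})$ implements $\tau^{-1}K$ within the stated bounds.

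Let $0<|x|\le p/2$. At most $\log p/(\ell-1)$ primes of $\Pri$ divide $x$. For large $C$ they form at most a fraction $\sqrt\varepsilon/2$ of $\Pri$. For any other $r\in\Pri$, choose $v\equiv xr^{-1}\pmod p$ with $|v|\le p/2$. If $|v|<p/(2R)$, then $rv=x$ in the integers, which is excluded. Hence
\[
 \Big|2^{-n}\sum_{s<2^n}\omega^{sv}\Big|\le\frac{p}{2^{n+1}|v|}\le\frac R{2^n}\le\frac{\sqrt\varepsilon}2 .
\]
Averaging over $r$ gives $\varepsilon(K)\le\varepsilon$. \qed
\end{proof}

\subsection{Intermediate Widths}

\begin{theorem}\label{thm:mid}
Fix $\varepsilon$ and $\delta$. Let $p$ be large and $\log p\,\log\log p\le D\le\log^{2-\delta}p$. There is a QFA for $MOD_p$ with one-sided error $\varepsilon$ and at most $D$ states whose operator $U_a$ has size $O(\log^2p/D)$ and depth $O(\log^2p/(D\log\log p))$.
\end{theorem}

The operator $U_a$ is one round (S1)--(S4), with $V$ from Lemma~\ref{lem:diag}. Storing a prime $r<R$ in binary would waste a factor $\log R$ in the number of states. We therefore store only its leading bits and recompute the others by sieving.

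\begin{proof}
Let $R=2^\ell\le\log^{1-\delta}p$ be a large parameter, to be chosen below. Define rough numbers as in Fact~\ref{f:primes}, with $\gamma=\delta/5$. Let $H$ be the largest power of two not exceeding $\beta\ell$, where $\beta=\beta(\gamma)>0$ is a small constant. For $0\le j<R/H$, let $r(j)$ be the least rough number in $[jH,(j+1)H)$, or $0$ if there is none. Let $\Pri$ be the set of primes in $(R/2,R)$ that have the form $r(j)$.

Every prime in $(R/2,R)$ is rough. If it is not in $\Pri$, then it exceeds another rough number by less than $H$. By Fact~\ref{f:primes}, there are $O_\gamma(HR/\ell^2)$ such primes. For small $\beta$ we conclude that $|\Pri|=\Theta(R/\ell)$.

Let $J$ be the least power of two with $J|\Pri|\ge N$. Then $J=O(\ell\log p/R)$ and $J\ge\log^\delta p$. Let $Z$ be the largest power of two not exceeding $\min(R/2,\sqrt J)$, and let $I=J/Z$. Then $Z\le I$, $\log Z=\Omega(\ell)$ and $\log I=\Omega(\log\log p)$. Choose $t_1,\dots,t_I$ by Lemma~\ref{lem:coef}. Let $U_a$ be one round, with $y=(i,z)$ and with the register $r$ replaced by a register $j$ that represents $r(j)$. By~\eqref{eq:round} and Lemma~\ref{lem:cycle}, $U_a$ implements the family $K$ of Lemma~\ref{lem:coef}.

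By Lemma~\ref{lem:diag}, the controlled operator $V$ has size $O(\log p/R)$ and depth $O(\log p/(R\log\log p))$. The rest of the round consists of $O(\ell)$ operations, each of which adds to one qubit a Boolean function of the other qubits.

We bound the Boolean depth of these functions. Divisibility of an $\ell$-bit number by a fixed prime below $R$ can be tested in depth $O(\log^2\ell)$, by a binary tree of modular adders. So roughness can be tested in depth $\gamma\ell+O(\log^2\ell)$. Selecting the first of $H$ candidates and comparing it with $c$ adds depth $O(\log\ell)$. By Fact~\ref{f:barr}, the rest of the round therefore needs three work qubits and $R^{2\gamma+o(1)}\le\log^{\delta/2}p$ gates. This is less than both bounds for $V$.

Besides $j$, $c$, $i$ and $z$, we have used a flag and four work qubits. So the number of states is
\[
 32\cdot(R/H)\cdot R\cdot J\le C_1R\log p
\]
for a constant $C_1=C_1(\varepsilon,\delta)\ge1$. Take the largest power of two $R$ with $C_1R\log p\le D$. Then $R=\Theta(D/\log p)$ tends to infinity with $p$ and is at most $\log^{1-\delta}p$. The stated bounds follow. \qed
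\end{proof}

\section{Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let a QFA with $D=2^m\ge4$ states recognize $MOD_p$ with error $\varepsilon<1/2$. If $U_a$ is a product of $g\ge1$ arbitrary two-qubit gates, then
\[
 \log p=O_\varepsilon\big(g\log(gD)+\sqrt{gD}\,\big).
\]
\end{theorem}

The proof has four steps. First, we show that the automaton is governed by a set $K\subseteq\Z_p$ of coefficients, which come from ratios of eigenvalues. Second, we show that all of $K$ consists of rational combinations of $O(g)$ coefficients. Third, we deform Galois conjugates of the circuit into one another. This reveals that denominators can only come from cycles of eigenvalues, as they do in our counter. Finally, only few cycles can be long, so the pigeonhole principle gives a word on which the automaton fails.

\begin{proof}
Write $U=U_a=G_g\cdots G_1$, and put
\[
 \eta=(1-2\varepsilon)/3,\qquad n=64g,\qquad L=256g^2D^4 .
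\]
If $p\le L^n$, there is nothing to prove. So assume that $p>L^n$.

Let $\Xi$ be the group of roots of unity whose order is coprime to $p$. The $p$-th cyclotomic polynomial is irreducible over $\mathbb Q(\Xi)$. This has two consequences. Any $p-1$ distinct powers of $\omega$ are linearly independent over $\mathbb Q(\Xi)$. Also, for each $x\in\Z_p\setminus\{0\}$ there is a field automorphism $\sigma_x$ of $\mathbb C$ that fixes $\Xi$ pointwise and sends $\omega$ to $\omega^x$.

Let $\lambda_1,\dots,\lambda_D$ be the eigenvalues of $U$, with multiplicities. Write $i\sim j$ if
\[
 \lambda_i/\lambda_j=\xi_{ij}\,\omega^{k_{ij}}\quad\text{for some }\xi_{ij}\in\Xi,\ k_{ij}\in\Z_p .
\]
This is an equivalence relation, and $\xi_{ij}$ and $k_{ij}$ are unique. Within a class we have $k_{ij}+k_{jl}=k_{il}$. Let $K=\{k_{ij}\mid i\sim j\}$.

\medskip\noindent\emph{Step 1: the coefficients separate the residues.} We claim that
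\begin{equation}\label{eq:sep}
 \text{for every }0<y<p\text{ there is }k\in K\text{ with }|\omega^{ky}-1|>\eta .
\end{equation}
Write the initial state as $\psi=\sum_\nu\psi_\nu$, where $\psi_\nu$ lies in the eigenspace of $U^p$ with eigenvalue $\nu$. Cross terms vanish on averaging, so
\[
 F(x):=\lim_{T\to\infty}\frac1T\sum_{s<T}\|PU^{x+ps}\psi\|^2=\sum_\nu\|PU^x\psi_\nu\|^2 .
\]
We have $F(0)\ge1-\varepsilon$ and $F(y)\le\varepsilon$. On one eigenspace of $U^p$, the ratio of any two eigenvalues of $U$ is $\omega^k$ for some $k\in K$. If~\eqref{eq:sep} fails for $y$, then $U^y\psi_\nu$ is therefore within distance $\eta\|\psi_\nu\|$ of a multiple of $\psi_\nu$ by a scalar of modulus $1$. This gives $|F(y)-F(0)|\le2\eta<1-2\varepsilon$, a contradiction.

\medskip\noindent\emph{Step 2: few generators.} Keep the positions of the gates fixed. Let $z\in\mathbb C^{32g}$ list the entries of variable $4\times4$ matrices $X_1,\dots,X_g,Y_1,\dots,Y_g$, where $X_s$ and $Y_s$ act on the same qubits as $G_s$. Define
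\[
 U(z)=X_g\cdots X_1,\qquad A(z)=U(z)\otimes(Y_1\cdots Y_g).
\]
The entries of $A(z)$ are integer polynomials of degree at most $2g$. Let $z^*$ be the point with $X_s=G_s$ and $Y_s=G_s^{-1}$. The eigenvalues of $A(z^*)$ are the ratios $\lambda_i/\lambda_j$.

Take any $k_1,\dots,k_n\in K$, and take eigenvalues $\rho_s\in\Xi\,\omega^{k_s}$ of $A(z^*)$. The polynomial $\det(T-A(z))$ is monic of degree $D^2$ in $T$, and its coefficient of $T^{D^2-j}$ has degree at most $2gj$ in $z$. Hence the remainder of $T^b$ modulo this polynomial has coefficients in $\Z[z]$ of degree at most $2gb$.

Consider the $L^n$ products $\prod_s\rho_s^{b_s}$ with $0\le b_s<L$. By the previous paragraph, each is an integer combination of numbers $\mu(z^*)\prod_s\rho_s^{e_s}$, where $0\le e_s<D^2$ and $\mu$ is a monomial of degree less than $2gnL$. There are at most
\[
 D^{2n}(2gnL)^{32g}=(128g^2D^4L)^{n/2}<L^n
\]
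such numbers. So the products are linearly dependent over $\mathbb Q$. Since $L^n\le p-1$, the exponents $\sum_sb_sk_s$ cannot all be distinct in $\Z_p$. Thus any $n$ elements of $K$ satisfy a nontrivial linear relation whose coefficients are integers of absolute value less than $L$.

Let $\{k_1,\dots,k_h\}$ be a maximal subset of $K$ that satisfies no such relation. Then $h<n$. For each $k\in K$ we can fix an integer $1\le c_k\le L$ and a vector $\alpha_k\in\Z^h$ such that
\begin{equation}\label{eq:rel}
 c_kk=\sum_{s=1}^h\alpha_{k,s}k_s\ \text{ in }\Z_p,\qquad|\alpha_{k,s}|\le L .
\end{equation}

\medskip\noindent\emph{Step 3: deforming the conjugates.} Put $M=\lceil8\pi nL/\eta\rceil$. We work in the space of pairs $(z,w)\in\mathbb C^{32g}\times\mathbb C^h$, which has real dimension $O(g)$. Write $w^\alpha=\prod_sw_s^{\alpha_s}$, where a negative power of $w_s$ stands for the corresponding positive power of $\overline{w_s}$. Take the real and imaginary parts of the following polynomials:
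\begin{enumerate}
\item[(i)] the entries of $X_sY_s-I$, for $s\le g$;
\item[(ii)] $w_s\overline{w_s}-1$ and $w_s\,e(-l/M)$, for $s\le h$ and $0\le l<M$;
\item[(iii)] for each pair $i\sim j$, with $k=k_{ij}$, the coefficients of the powers of $T$ in
\[
 \det\big((T+\xi_{ij}^{c_k}w^{\alpha_k})I-A(z)^{c_k}\big).
\]
\end{enumerate}
Their number and their degrees are at most $(gD)^{O_\varepsilon(1)}$. Consider the points
\[
 Q_x=(\sigma_xz^*,\ \omega^{k_1x},\dots,\omega^{k_hx}),\qquad x\in\Z_p\setminus\{0\}.
\]
By Fact~\ref{f:cells}, there is a set $\mathcal X\subseteq\Z_p\setminus\{0\}$ with
\begin{equation}\label{eq:X}
 |\mathcal X|\ge(p-1)\,(gD)^{-O_\varepsilon(g)}
\end{equation}
such that all $Q_x$ with $x\in\mathcal X$ lie in one cell. Fix $x_0\in\mathcal X$. For each $x\in\mathcal X$, choose a path $(z(t),w(t))$, $0\le t\le1$, from $Q_{x_0}$ to $Q_x$ inside this cell.

By (ii), $w_s(t)$ stays on the unit circle, and it is either constant or avoids all $M$-th roots of unity. Hence $w_s(t)=\omega^{k_sx_0}e(\theta_s(t))$ with $\theta_s$ continuous, $\theta_s(0)=0$ and $|\theta_s(t)|\le1/M$. The vector $u=u(x)=p\,\theta(1)$ is integral, and $u_s\equiv k_s(x-x_0)\pmod p$.

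By (i), $A(z(t))=U(z(t))\otimes U(z(t))^{-1}$. The eigenvalues of a matrix that depends continuously on $t\in[0,1]$ can be listed as continuous functions~\cite[Theorem~II.5.2]{Kato}. List those of $U(z(t))$ as $\lambda_i(t)$, with $\lambda_i(0)=\sigma_{x_0}\lambda_i$. Then $\lambda_i(1)=\sigma_x\lambda_{\pi i}$ for some permutation $\pi=\pi_x$.

Fix $i\sim j$, and let $k=k_{ij}$. Consider the set of pairs $(i',j')$ for which
\[
 \big(\lambda_{i'}(t)/\lambda_{j'}(t)\big)^{c_k}=\xi_{ij}^{c_k}\,w(t)^{\alpha_k}.
\]
Its size is the multiplicity of the root $T=0$ in (iii), so it does not depend on $t$. By continuity, the set at any time near $t$ is contained in the set at time $t$. So the set itself does not depend on $t$. By~\eqref{eq:rel}, it contains $(i,j)$ at $t=0$. Taking the continuous $c_k$-th root, we find
\[
 \lambda_i(t)/\lambda_j(t)=\xi_{ij}\,\omega^{kx_0}\,e\big(\langle\alpha_k,\theta(t)\rangle/c_k\big)\qquad\text{for all }t .
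\]
Define $\zeta_k(x)$ by
\begin{equation}\label{eq:zeta}
 e\Big(\frac{\langle\alpha_k,u(x)\rangle}{c_kp}\Big)=\zeta_k(x)\,\omega^{k(x-x_0)} .
\end{equation}
By~\eqref{eq:rel}, $\zeta_k(x)^{c_k}=1$. So $\zeta_k(x)\in\Xi$, because $c_k<p$. At $t=1$ we obtain $\sigma_x(\lambda_{\pi i}/\lambda_{\pi j})=\xi_{ij}\zeta_k(x)\omega^{kx}$. Applying $\sigma_x^{-1}$ gives the key identity
\begin{equation}\label{eq:perm}
 \lambda_{\pi_xi}/\lambda_{\pi_xj}=\zeta_k(x)\,\lambda_i/\lambda_j\qquad(i\sim j,\ k=k_{ij}).
\end{equation}

We record two more consequences of~\eqref{eq:zeta}. First, by the choice of $M$,
\begin{equation}\label{eq:close}
 |\zeta_k(x)\,\omega^{k(x-x_0)}-1|\le2\pi hL/M\le\eta/4 .
\end{equation}
Second, $\zeta_k(x)$ is the $\Xi$-component of the left side of~\eqref{eq:zeta} in the direct product $\Xi\times\langle\omega\rangle$. So the tuple $(\zeta_k(x))_{k\in K}$ is the image of $u(x)$ under a homomorphism $\Z^h\to\Xi^K$ that does not depend on $x$.

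\medskip\noindent\emph{Step 4: short and long orbits.} Let $\Gamma$ be the permutation group generated by the $\pi_x$. By~\eqref{eq:perm}, every $\pi\in\Gamma$ preserves the relation $\sim$ and satisfies $k_{\pi i,\pi j}=k_{ij}$. For $i$ in a class $C$, put
\[
 \kappa(i)=|C|^{-1}\sum_{j\in C}k_{ij}\in\Z_p ,
\]
which is defined because $|C|\le D<p$. The function $\kappa$ is constant on $\Gamma$-orbits, and $k_{ij}=\kappa(i)-\kappa(j)$ for $i\sim j$.

Order the orbits by increasing size, breaking ties arbitrarily. For each $i$, choose $b(i)\sim i$ in the first orbit that meets the class of $i$, and set $k(i)=k_{i,b(i)}\in K$. For $\pi\in\Gamma$, the classes of $i$ and $\pi i$ meet the same orbits. Therefore $k(i)=\kappa(i)-\kappa(b(i))$ depends only on the orbit of $i$. Moreover, $k_{ij}=k(i)-k(j)$ for $i\sim j$.

Let $R=\lceil\sqrt{D/g}\,\rceil$ and $E=\mathrm{lcm}(1,\dots,R)$. Call $i$ \emph{short} if its orbit has at most $R$ elements, and \emph{long} otherwise. If $i$ is short, then so is $b(i)$, and $\pi_x^E$ fixes both. Applying~\eqref{eq:perm} $E$ times gives $\zeta_{k(i)}(x)^E=1$. So the tuples $(\zeta_{k(i)}(x))_{i\text{ short}}$ are elements of order dividing $E$ in a finite abelian group with $h$ generators. There are at most $E^h$ such elements.

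The long indices give at most $D/R$ different values $k(i)$. Divide the unit circle into $\lceil4\pi/\eta\rceil$ arcs of length at most $\eta/2$, and suppose that
\[
 |\mathcal X|>E^h\,\lceil4\pi/\eta\rceil^{D/R}.
\]
Then there are distinct $x,x'\in\mathcal X$ with two properties. For every short $i$ we have $\zeta_{k(i)}(x)=\zeta_{k(i)}(x')$. For every long $i$ the points $\omega^{k(i)x}$ and $\omega^{k(i)x'}$ lie in the same arc.

Let $y=(x-x')\bmod p$. Using~\eqref{eq:close} for the short indices, we get $|\omega^{k(i)y}-1|\le\eta/2$ for all $i$. Hence $|\omega^{ky}-1|\le\eta$ for all $k\in K$, which contradicts~\eqref{eq:sep}.

So the supposed inequality is false. Together with~\eqref{eq:X} and Fact~\ref{f:primes}, this yields
\[
 \log p=O_\varepsilon\big(g\log(gD)+gR+D/R\big)=O_\varepsilon\big(g\log(gD)+\sqrt{gD}\,\big).
\]
This proves the theorem. \qed
\end{proof}

\begin{corollary}
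For fixed $\varepsilon$ and any number of qubits, $U_a$ needs $\Omega(\log\log p)$ gates. Thus the circuit of Theorem~\ref{thm:const}(a) also has optimal size, up to a constant factor.
\end{corollary}

\begin{proof}
After Step~1, the argument uses only the circuit and property~\eqref{eq:sep}. Removing qubits that no gate touches does not change $K$. So we may assume that $D\le4^g$, and then $\log p=O(g^2+\sqrt g\,2^g)$. A circuit of constant depth on $O(\log\log p)$ qubits has size $O(\log\log p)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Part (a) is Theorem~\ref{thm:const}(a). The upper bounds in (b) are Theorem~\ref{thm:narrow} for $D\le\log p\,\log\log p$ and Theorem~\ref{thm:mid} for larger $D$. Unused qubits are left idle.

For the lower bounds, let $D\le\log^2p$. If $g\ge\log p$, then $g\ge G$. Otherwise $\log(gD)\le3\log\log p$, and Theorem~\ref{thm:lower} gives $g=\Omega(\log p/\log\log p)$ or $g=\Omega(\log^2p/D)$. In each case $g=\Omega(G)$. A layer contains at most $m\le2\log\log p$ gates, so the depth is $\Omega(G/\log\log p)$. \qed
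\end{proof}

\section{Conclusions}\label{sec:concl}

Constant depth per symbol is compatible with the exponential memory advantage of quantum automata. It takes $(2+o(1))\log\log p$ qubits, about twice the minimum for $MOD_p$. Below this threshold we have matching upper and lower bounds for both size and depth. Our results are asymptotic. We have not optimized the constants, and we make no claim about small primes or noisy devices.

Three questions remain open. First, what is the exact depth for $D=\log^{2+o(1)}p$, the window that Theorem~\ref{thm:main} leaves out? Second, the optimal constructions choose their parameters at random, and only Theorem~\ref{thm:const}(b) is explicit. Can all the bounds be attained explicitly? Third, can constant depth on $O(\log\log p)$ qubits be achieved when the circuits for the end-markers must also have constant depth?

\end{document}
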